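\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bS}{{\bf \Sigma}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{The Effect of Noise Correlation on the Capacity\\ of Parallel Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relays that hear the same interferers observe correlated noise. For a two-hop network with $N$ such relays, Gomadam and Jafar found the largest rate of amplify-and-forward (AF) relaying. In this work we remove the restriction to AF. We show that a layered modulo-lattice scheme comes within $\log (N+3)!$ of the cut-set bound for every noise covariance matrix, all channel gains and all powers. We also construct networks in which no scheme comes closer than $\log (N-2)!-O(\log N)$. The worst-case gap between capacity and the cut-set bound is therefore $\log N!+O(\log N)$, whereas it is only $O(\log N)$ when the noises are independent.

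We further determine the exact capacity of linear relaying over blocks of arbitrary length. It is the concave envelope of the AF rate, and it can tend to zero while the capacity tends to infinity.
\end{abstract}

\section{Introduction}
The Gaussian parallel relay network, or diamond network \cite{schein}, is a basic model of cooperation between relays. Its capacity is unknown, but good approximations exist when the noises are independent. For general Gaussian networks, quantization at the relays achieves the cut-set bound up to a gap that is linear in the number of nodes \cite{adt,nnc}, and a linear gap cannot be avoided \cite{courtade,wu}. For the diamond network with $N$ relays the gap is $O(\log N)$ \cite{chern,sengupta}. In the symmetric case it is an absolute constant, attained by bursty amplify-and-forward (AF) \cite{niesen}.

Common interference and noise forwarded from earlier hops both make the relay noises correlated. Gomadam and Jafar \cite{gj} studied this network and obtained the optimal AF rate in closed form under a sum power constraint. Liu, Yang and Cai \cite{liu} optimized AF under individual power constraints. Results beyond AF concern small networks. Zhou and Yu obtained a constant gap for the three-node relay channel with correlated noises \cite{zhou1}. They also showed that noisy network coding with Gaussian inputs and quantizers loses its constant gap in a four-node chain \cite{zhou2}. For two relays with digital links to the destination, Sanderovich, Peleg and Shamai \cite{sps} used lattices to cancel a common interferer, and Guo, Draper and Yu \cite{gdy} recently obtained further rates by modulo quantization. We are not aware of an earlier capacity approximation for $N$ relays that holds uniformly over the noise covariance matrix. This leaves three questions.
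\begin{enumerate}
\item What rate can the network of \cite{gj} support when the relays are unrestricted?
\item Does the logarithmic gap to the cut-set bound survive noise correlation?
\item How much can be gained over AF by general linear processing?
\end{enumerate}

\subsection{Results}
Our answers are as follows.
\begin{enumerate}
\item We give a closed-form expression $U$ such that the capacity satisfies $U-\log(N+3)!\le C\le U$ for all network parameters (Theorem \ref{thm:main}). The resulting rate can exceed the optimal AF rate by an arbitrarily large amount.
\item We prove that $\log(N+3)!$ cannot be replaced by any number smaller than $\log(N-2)!$ (Theorem \ref{thm:sharp}). Hence the worst-case gap to the cut-set bound is $\log N!+O(\log N)$. Both bounds extend to individual power constraints.
\item We find the exact maximum rate over all linear relaying schemes (Theorem \ref{thm:linear}). Time sharing among AF schemes achieves it.
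\end{enumerate}

\subsection{Notation}
Bold letters denote matrices and vectors indexed by the relays. The symbols $(.)^T$, $(.)^\dagger$ and $\odot$ denote the transpose, the Hermitian transpose and the entrywise product. The all-one vector is ${\bf 1}$, and $\preceq$ is the positive semidefinite order. We write ${\bf f}_{[k]}$ for the first $k$ entries of ${\bf f}$ and ${\bf K}_{[k]}$ for the leading $k\times k$ block of ${\bf K}$. Logarithms are natural, and $\log n!$ means $\log(n!)$.

Section \ref{sec:model} describes the network and approximates its capacity. Section \ref{sec:gap} shows that the gap is necessary. Section \ref{sec:linear} treats linear relaying, and Section \ref{sec:conc} concludes the paper.

\section{Two-hop parallel relay network with unrestricted relays}\label{sec:model}
\subsection{System Model}
We use the network of \cite{gj}. In the first slot the source sends $x$ and the relays receive ${\bf r}$. In the second slot the relays send ${\bf t}$ and the destination receives $y$, where
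\begin{equation}
{\bf r}={\bf f}x+{\bf n_R},\qquad y={\bf g}^T{\bf t}+n_D .
\end{equation}
The noises ${\bf n_R}\sim\CN({\bf 0},{\bf K})$ and $n_D\sim\CN(0,1)$ are independent of each other and i.i.d.\ over time, and ${\bf K}$ is positive definite. The parameters ${\bf f},{\bf g}\in\mathbb{C}^N$ and ${\bf K}$ are fixed and known to all nodes.

In a code of length $n$, the source sends a codeword $X\in\mathbb{C}^n$, each relay sends an arbitrary measurable function of its own $n$ received symbols, and the destination decodes from $Y\in\mathbb{C}^n$. The power constraints are $\E\|X\|^2\le nP$ and $\sum_i\E\|t_i\|^2\le nP_R$. As in \cite{gj}, rates are counted per use of each hop. The capacity $C$ is the supremum of the rates achievable with vanishing error probability.

For AF relays, $t_i=d_ir_i$. By \cite[Theorem 1]{gj}, the largest rate over all gain vectors ${\bf d}$ is
\begin{equation}\label{eq:af}
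R_{\rm AF}(P,P_R)=\log\left(1+PP_R({\bf f\odot g})^\dagger{\bf A}^{-1}({\bf f\odot g})\right),
\end{equation}
where ${\bf A}=P_R\,{\bf K\odot gg^\dagger}+(P{\bf ff^\dagger}+{\bf K})\odot{\bf I}$.

\subsection{Capacity Approximation}
Delete the relays with $g_i=0$ and order the others so that $|g_1|\ge\dots\ge|g_N|>0$. For $0\le k\le N$ let
\begin{equation}
a_k=\log\left(1+P\,{\bf f}_{[k]}^\dagger{\bf K}_{[k]}^{-1}{\bf f}_{[k]}\right),\qquad
b_k=\log\Big(1+P_R\sum_{i>k}|g_i|^2\Big),\qquad
q_k=\sum_{i\le k}\frac{1}{P_R|g_i|^2},
\end{equation}
with $a_0=0$. Define
\begin{equation}\label{eq:UD}
U=\min_{0\le k\le N}(a_k+b_k),\qquad
D=e^{-a_N}+\sum_{k=1}^N\left(e^{-a_{k-1}}-e^{-a_k}\right)\frac{q_k}{1+q_k}.
\end{equation}

\begin{theorem}\label{thm:main}
For all ${\bf f},{\bf g},{\bf K}$ and $P,P_R>0$, the capacity of the two-hop parallel relay network satisfies
\begin{equation}
U-\log(N+3)!\ \le\ \log\frac1D-\log(N+1)!\ \le\ C\ \le\ U .
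\end{equation}
\end{theorem}
See the Appendix for the proof.

\subsubsection*{Remark}
The scheme splits the best linear estimate of $x$ into $N$ innovations. The $k$th innovation is a linear combination of the signals at the $k$ strongest relays. Interference can make the individual terms very large even though their sum is small. Each relay therefore sends its term modulo a lattice matched to the size of the sum. The term $\log(N+1)!$ bounds the entropy of the resulting overflows.

Computing a linear function through modulo operations is due to K\"orner and Marton \cite{km}, and for Gaussian sources to Krithivasan and Pradhan \cite{kp}. Analog versions appear in \cite{kz,sv}. Wang \cite{wang} used a layered modulo-lattice scheme to obtain a constant gap for a different problem, the multiple access channel with interference known to the transmitters.

\subsection{Properties of the bounds}\label{sec:props}
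The following properties are verified in the Appendix.
\begin{enumerate}
\item{Cut-set bound}:~ Let $C_{\rm cut}=\sup\min_\Omega I(x,{\bf t}_\Omega;{\bf r}_{\Omega^c},y\,|\,{\bf t}_{\Omega^c})$. Here $\Omega$ ranges over the sets of relays, and the supremum is over the laws of $(x,{\bf t})$ that meet the power constraints. Then
\begin{equation}\label{eq:cut}
U-2\log N\le C_{\rm cut}\le U .
\end{equation}
\item{Strong interference}:~ Let $N=2$, ${\bf f}=[1~0]^T$, ${\bf g}=[1~1]^T$, ${\bf K}={\bf I}+P_I{\bf 11}^T$ and $P_R=P$. Then
\begin{equation}\label{eq:example}
R_{\rm AF}\le\log(1+P^2/P_I),\qquad C\ge\log(1+P/2)-\log120 .
\end{equation}
Thus the AF rate vanishes as $P_I\to\infty$, while the lower bound on $C$ does not depend on $P_I$.
\end{enumerate}

\section{Does Correlation Widen the Gap?}\label{sec:gap}
The gap in Theorem \ref{thm:main} has order $N\log N$. This exceeds even the linear gap of general Gaussian networks with independent noises. We now show that no coding scheme can remove it.

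\subsection{The worst-case gap}
\begin{theorem}\label{thm:sharp}
For every $N\ge2$ and $\epsilon>0$ there is a network with $N$ relays and a tridiagonal covariance matrix ${\bf K}$ such that
\begin{equation}
C\le U-\log(N-2)!+\epsilon .
\end{equation}
Consequently, over all networks with $N$ relays,
\begin{equation}\label{eq:sup}
\sup\,(C_{\rm cut}-C)=\log N!+O(\log N).
\end{equation}
\end{theorem}
The first statement is proved in the Appendix. Together with Theorem \ref{thm:main} and (\ref{eq:cut}), it gives (\ref{eq:sup}).

\subsection{The network}\label{sec:net}
For this construction we number the relays $0,\dots,m$, where $m=N-1$, and take $P=P_R=1$. Let $L$ be large, put $\lambda_{-1}=1$, and for $0\le k\le m$ let
\begin{equation}\label{eq:param}
\lambda_k=\exp(L^{k+1}),\qquad v_k=\exp(-kL^{m+2}),\qquad \beta_k=\sqrt{\lambda_kv_k},\qquad \rho_k=\lambda_m/\lambda_{k-1}.
\end{equation}
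With independent noises $z_k\sim\CN(0,v_k)$, the network is
\begin{equation}\label{eq:net}
w_k=\beta_kx+z_k,\qquad r_0=w_0,\qquad r_k=w_k-w_{k-1}\ \ (k\ge1),\qquad g_k=\sqrt{\rho_k}.
\end{equation}
Relays $0,\dots,k$ together know $w_0,\dots,w_k$, so their joint signal-to-noise ratio is $\lambda_0+\dots+\lambda_k$. Since $\rho_0=\lambda_m$ and $\lambda_k\rho_{k+1}=\lambda_m$ for $k<m$, we have
\begin{equation}\label{eq:Ulow}
U\ge\log\lambda_m .
\end{equation}

\subsubsection*{Remark}
The source of the loss can be described informally. The $k$th layer of the message is visible in $w_k=r_0+\dots+r_k$. To deliver it, each of these relays must describe its observation at the resolutions between $\beta_k^2$ and $v_k$. These ranges are separated by stretches that are too long to be described. Adding about $k$ independent signals blurs the edge of the $k$th range by a factor of $k$ in variance, and the losses $\log k$ accumulate.

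After a common scaling of the $r_k$ we have ${\bf K}\succeq{\bf I}$, so the network belongs to the common interference model of \cite{gj}. Its parameters span an extreme range, and Theorem \ref{thm:sharp} is not a statement about typical channels.

\subsection{Extension: Individual power constraints}
Suppose that relay $i$ has its own power constraint $P_i$, and let $C_{\rm ind}$ be the capacity. Let $U_{\rm ind}$ be the value of $U$ for the gains $g_i\sqrt{P_i}$ and the sum power $P_R=N$.
\begin{corollary}
We always have $U_{\rm ind}-\log(N+4)!\le C_{\rm ind}\le U_{\rm ind}$. For $N\ge2$, the supremum of $U_{\rm ind}-C_{\rm ind}$ is at least $\log(N-2)!$.
\end{corollary}
\emph{Proof:} Absorb $\sqrt{P_i}$ into $g_i$. Then $C_{\rm ind}$ lies between the capacities for $P_R=1$ and $P_R=N$, and the two values of $U$ differ by at most $\log N$. Theorem \ref{thm:main} gives the first claim. The second follows from Theorem \ref{thm:sharp} after dividing the gains $g_k$ in (\ref{eq:net}) by $\sqrt N$. \done

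\section{Parallel relay network with linear relays}\label{sec:linear}
Call a code linear if relay $i$ multiplies its received block by an arbitrary complex $n\times n$ matrix ${\bf D}_i$. This class contains AF, bursty AF \cite{schein,niesen}, filtering and subcarrier pairing, and the matrices of different relays need not commute. Let $C_{\rm lin}$ be the capacity with linear codes of any length.

\begin{theorem}\label{thm:linear}
For all ${\bf f},{\bf g},{\bf K}$ and $P,P_R>0$,
\begin{equation}\label{eq:lin}
C_{\rm lin}=\sup\sum_{j}\tau_jR_{\rm AF}(p_j,p_{R,j}),
\end{equation}
where the supremum is over finite convex combinations with $\sum_j\tau_j(p_j,p_{R,j})=(P,P_R)$ and $p_j,p_{R,j}\ge0$.
\end{theorem}
The proof is given in the Appendix. For a single relay, the reduction to parallel scalar channels is known \cite{tang,dong}.

\subsubsection*{Remark}
For the channels in (\ref{eq:example}) we have $R_{\rm AF}(p,p_R)\le\log(1+pp_R/P_I)\le\sqrt{pp_R/P_I}$. The last function is concave, so $C_{\rm lin}\le P/\sqrt{P_I}$. With $P_I=P^4$ and $P\to\infty$, we get $C_{\rm lin}\to0$ and $C\to\infty$. Hence any scheme with a constant gap must be nonlinear.

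\section{Conclusion}\label{sec:conc}
We approximated the capacity of the parallel relay network with arbitrarily correlated noise to within a constant that depends only on the number of relays. We showed that the worst-case gap to the cut-set bound is $\log N!+O(\log N)$, and we found the exact capacity of linear relaying. The exact capacity with unrestricted relays remains unknown, as it does for independent noises, and we have not determined the $O(\log N)$ term. By Theorem \ref{thm:sharp}, a substantially better approximation for every ${\bf K}$ must use an upper bound other than the cut-set bound.

\appendix
\subsection{Proof of Theorem \ref{thm:main}}
\emph{Upper bound.} For any code and any $k$,
\[
I(X;Y)\le I(X;r_1,\dots,r_k)+I(X;Y|r_1,\dots,r_k)\le na_k+h\Big(\sum_{i>k}g_it_i+n_D\Big)-h(n_D)\le n(a_k+b_k).
\]
The last step uses $\E\|\sum_{i>k}g_it_i\|^2\le nP_R\sum_{i>k}|g_i|^2$. Fano's inequality gives $C\le U$.

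\emph{The scheme.} We may assume ${\bf f}\ne{\bf 0}$. By \cite{zf}, there are lattices $\Lambda\subset\mathbb{C}^\ell$ whose Voronoi cell has mean squared norm $\ell$ and volume $\exp(\ell(\log\pi e-\epsilon_\ell))$, where $\epsilon_\ell\to0$ as $\ell\to\infty$. We work with blocks of $\ell$ symbols and take $x\sim\CN({\bf 0},P{\bf I}_\ell)$.

Let $\hat x_k=\E[x|r_1,\dots,r_k]$ and $\hat x_0=0$. The error $x-\hat x_k$ has variance $Pe^{-a_k}$ per symbol. The innovations
\[
\delta_k=\hat x_k-\hat x_{k-1}=\sum_{i\le k}c_{ki}r_i
\]
have variance $P\eta_k$ per symbol, where $\eta_k=e^{-a_{k-1}}-e^{-a_k}$. The vectors $\delta_1,\dots,\delta_N,x-\hat x_N$ are independent. Indices $k$ with $\eta_k=0$ are omitted from the construction.

Put $\alpha_k=1/(1+q_k)$ and $\Lambda_k=\alpha_k\sqrt{P\eta_k}\,\Lambda$. For $i\le k$, let $u_{ki}$ be independent dithers, uniform on the Voronoi cell of $\Lambda_k$. Their collection $u$ is known to the relays and the destination. Relay $i$ sends
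\begin{equation}
t_i=\frac{\kappa}{g_i}\sum_{k\ge i}m_{ki},\qquad m_{ki}=[\alpha_kc_{ki}r_i+u_{ki}]\bmod\Lambda_k,\qquad \kappa^{-2}=P\sum_kq_k\alpha_k^2\eta_k .
\end{equation}
Given $(x,{\bf r})$, the $m_{ki}$ are independent and uniform on their cells. They therefore have zero mean and are independent of $(x,{\bf r})$. The total relay power is
\[
\kappa^2\sum_i|g_i|^{-2}\sum_{k\ge i}\alpha_k^2P\eta_k=\kappa^2P_RP\sum_kq_k\alpha_k^2\eta_k=P_R .
\]

\emph{The overflows.} Let $\omega_k=\sum_{i\le k}m_{ki}-\alpha_k\delta_k$. This vector has a density, and $\E\|\omega_k\|^2=\ell(k+1)\alpha_k^2P\eta_k$. Its residue $\bar\omega_k=\omega_k\bmod\Lambda_k$ equals $[\sum_{i\le k}u_{ki}]\bmod\Lambda_k$. The residue is thus a function of $u$ and is uniform on the cell. By the Gaussian bound on entropy,
\begin{equation}\label{eq:overflow}
H(\omega_k|u)\le H(\omega_k|\bar\omega_k)=h(\omega_k)-h(\bar\omega_k)\le\ell\left(\log(k+1)+\epsilon_\ell\right).
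\end{equation}

\emph{The rate.} From $y$ and $\omega=(\omega_k)_k$ one can form
\[
\tilde x=y/\kappa-\sum_k\omega_k=\sum_k\alpha_k\delta_k+n_D/\kappa .
\]
Its error is
\[
\frac1\ell\E\|x-\tilde x\|^2=Pe^{-a_N}+P\sum_k\eta_k\left((1-\alpha_k)^2+q_k\alpha_k^2\right)=PD .
\]
Hence $I(x;\tilde x)\ge\ell\log(1/D)$. Since $x$ and $u$ are independent, (\ref{eq:overflow}) gives
\[
I(x;y|u)\ge I(x;y,\omega|u)-H(\omega|u)\ge\ell\left(\log(1/D)-\log(N+1)!-N\epsilon_\ell\right).
\]

Treat a block as one letter, with fresh dithers in each letter. Random coding on this memoryless channel achieves every rate below $I(x;y|u)/\ell$. In the ensemble, the source and relay energies per letter are i.i.d. Their time averages converge in $L^1$, and so do the conditional means of these averages given the codebook and the dithers. After an arbitrarily small reduction of the two powers, some fixed codebook and dither sequence therefore meets both constraints with vanishing error probability. Since $D$ is continuous in the powers, letting $\ell\to\infty$ gives $C\ge\log(1/D)-\log(N+1)!$.

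\emph{Comparison with $U$.} The function $q/(1+q)$ is subadditive, so $q_k/(1+q_k)\le\sum_{i\le k}(1+P_R|g_i|^2)^{-1}$. The ordering of the relays gives $e^{b_{i-1}}\le(N-i+1)(1+P_R|g_i|^2)$. Therefore
\[
D\le e^{-a_N}+\sum_{i=1}^N\frac{e^{-a_{i-1}}}{1+P_R|g_i|^2}\le e^{-U}\left(1+\frac{N(N+1)}2\right)\le e^{-U}(N+2)(N+3).
\]
This is the remaining inequality. \done

\subsection{Proof of Properties in Section \ref{sec:props}}
\begin{enumerate}
\item The cut $\Omega=\{k+1,\dots,N\}$ has value at most $a_k+b_k$, so $C_{\rm cut}\le U$. For the lower bound, use independent Gaussian inputs with power $P_R/N$ at each relay. The empty cut has value $a_N$. A cut whose least element is $k+1$ has value at least $a_k+\log(1+P_R|g_{k+1}|^2/N)\ge a_k+b_k-2\log N$.
\item For AF, the received signal power is $|d_1|^2P$, and the power constraint forces $|d_1|^2\le P_R/P_I$. This gives the first bound. Next, $b_0\ge b_1=\log(1+P)$, and $({\bf K}^{-1})_{11}=(1+P_I)/(1+2P_I)\ge1/2$. Hence $U\ge\log(1+P/2)$, and Theorem \ref{thm:main} gives the second bound. \done
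\end{enumerate}

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix a code of length $n$ for the network of Section \ref{sec:net}. All signals now lie in $\mathbb{C}^n$, and variances are per symbol. Put $T_i=g_it_i$, so that $\E\|T_i\|^2\le n\rho_i$. The letters $Z,Z_i$ denote fresh independent $\CN({\bf 0},{\bf I}_n)$ vectors. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $L\to\infty$ with $N$ fixed, uniformly in $n$ and in the code.

By (\ref{eq:Ulow}) and Fano's inequality, it suffices to prove
\begin{equation}\label{eq:goal}
\tfrac1nI(X;Y)\le\log\lambda_m-\log(m-1)!+o(1).
\end{equation}
We may therefore assume that
\begin{equation}\label{eq:good}
\tfrac1nI(X;Y)\ge\log\lambda_m-\log N! .
\end{equation}

\subsubsection{An inequality for sums}
Write $\mmse(A|B)=\E\|A-\E[A|B]\|^2$. We use the identity of Guo, Shamai and Verd\'u \cite{gsv}: if $\E\|A\|^2<\infty$, then for any side information $\G$,
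\[
I(A;\sqrt\gamma A+Z|\G)=\int_0^\gamma\mmse(A|\sqrt tA+Z,\G)\,dt .
\]
The first monotonicity statement below is the step used in \cite{vg} to prove the entropy power inequality. Tracking the entropy of a sum across scales is also in the spirit of \cite{hochman}.

\begin{lemma}\label{lem:sum}
Let $\G$ be a function of $\G'$. Let $A_1,\dots,A_k$ be square integrable and conditionally independent given $\G'$. Put $A=\sum_iA_i$ and
\[
F(\gamma)=\frac1nI(A;\sqrt{\gamma/k}\,A+Z|\G),\qquad \bar F(\gamma)=\frac1{nk}\sum_{i=1}^kI(A_i;\sqrt\gamma A_i+Z|\G').
\]
Then $F(\gamma)-\bar F(\gamma)$ and $F(\gamma)-\bar F(\gamma/k)$ are nondecreasing. With $\Delta(\gamma)=\bar F(\gamma)-\bar F(\gamma/k)\ge0$, we have
\begin{equation}\label{eq:gain}
F(\gamma_3)-\bar F(\gamma_3)\ge\Delta(\gamma_1)-\Delta(\gamma_2)\qquad\text{for }0\le\gamma_1\le\gamma_2\le\gamma_3 .
\end{equation}
\end{lemma}
\emph{Proof:} We have $nkF'(\gamma)=\mmse(A|\sqrt{\gamma/k}\,A+Z,\G)$, and extra information can only reduce this error. Write $Z=\sum_iZ_i/\sqrt k$, and reveal $\G'$ and all $\sqrt\gamma A_i+Z_i$. The errors in the $A_i$ are then uncorrelated, so $F'(\gamma)\ge\bar F'(\gamma)$. Alternatively, reveal $\G'$ and all $A_j$ with $j\ne i$, and average over $i$. This gives $F'(\gamma)\ge\bar F'(\gamma/k)/k$. To obtain (\ref{eq:gain}), integrate the second bound over $[\gamma_1,\gamma_2]$ and the first over the rest of $[0,\gamma_3]$. \done

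\subsubsection{Gaussian side information}
Say that $\G$ \emph{leaves covariance} $\bS$ on a list of relay observations if the list equals $\mu+\xi$, where $\mu$ is a function of $\G$ and $\xi\sim\CN({\bf 0},\bS\otimes{\bf I}_n)$ is independent of $\G$. Dividing characteristic functions shows that $\bS$ determines the law of $\mu$. If ${\bf 0}\preceq\bS'\preceq\bS$, we can split $\xi$ into two independent Gaussian parts and reveal one of them. This refines $\G$ to side information that leaves $\bS'$. Starting from $\G=X$, we can thus leave any covariance dominated by the noise covariance.

Let $S_k=T_1+\dots+T_k$. Relay $0$ is not included in this sum. Define
\begin{equation}
\Phi_k(s,\bS)=\tfrac1nI(S_k;S_k+\sqrt{ks}\,Z|\G),\qquad \phi_i(s,v)=\tfrac1nI(T_i;T_i+\sqrt s\,Z|\G).
\end{equation}
In the first expression $\G$ leaves $\bS$ on $(r_1,\dots,r_k)$, and in the second it leaves variance $v$ on $r_i$. By the preceding paragraph, the values do not depend on the choice of $\G$ and are nondecreasing in $\bS$ and $v$. They are nonincreasing in $s$, and
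\begin{equation}\label{eq:phi}
0\le\phi_i(s,v)\le\log(1+\rho_i/s).
\end{equation}
We write $\bar\phi_k=\frac1k\sum_{i=1}^k\phi_i$.

We evaluate these functions at
\[
s_k=L\lambda_m/\lambda_k,\qquad u_k=v_k/(4N^2),
\]
and at the matrices given by $\bS_1=[u_1]$ and, for $k\ge2$,
\begin{equation}
\bS_k^-=\begin{bmatrix}\bS_{k-1}&{\bf 0}\\{\bf 0}&u_{k-1}\end{bmatrix},\qquad
\bS_k=\bS_k^--(u_{k-1}-u_k)\frac{{\bf 11}^T}k .
\end{equation}
By induction, ${\bf 1}$ is an eigenvector for the least eigenvalue of both matrices. This eigenvalue is $u_{k-1}$ for $\bS_k^-$ and $u_k$ for $\bS_k$.

\begin{lemma}\label{lem:cov}
The covariance left by $X$ on $(r_1,\dots,r_k)$ dominates $\bS_k^-$. The covariance left by $(X,r_0)$ on $(r_1,\dots,r_m)$ dominates $\bS_m$.
\end{lemma}
\emph{Proof:} Let $p_j$ be the sum of the first $j$ coordinates, with $p_0=0$. The leading $j\times j$ blocks of $\bS_k^-$ (for $j<k$) and of $\bS_k$ (for $j\le k$) are dominated by $\bS_j$. In these cases ${\rm Var}(p_j)\le ju_j$. Recall also that a covariance matrix of size at most $N$ is dominated by $N$ times its diagonal.

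For the first claim, use the coordinates $p_k-p_j$, $0\le j<k$. Under $\bS_k^-$ their variances are at most $2ku_{k-1}+2ju_j\le4Nu_j$, so their covariance is dominated by ${\rm diag}(v_0,\dots,v_{k-1})$. For the actual noise these coordinates are $z_k-z_j$, whose covariance dominates the same diagonal matrix.

For the second claim, use the coordinates $p_1,\dots,p_m$. Under $\bS_m$ their covariance is dominated by ${\rm diag}(v_1,\dots,v_m)$. This is exactly their covariance given $(X,r_0)$. \done

\subsubsection{What each relay must convey}
\begin{lemma}\label{lem:window}
Under (\ref{eq:good}), for $1\le i\le k\le m$,
\[
\phi_i(s_k,\beta_k^2)-\phi_i(s_k,u_k)\ge(1-o(1))\log\lambda_k .
\]
\end{lemma}
\emph{Proof:} For large $L$, the $\beta_j$ are decreasing and $\beta_k^2\le v_{k-1}/2\le v_{i-1}/2$. Split $z_{i-1}=z'-\xi$ into independent Gaussian parts, where $\xi$ has variance $\beta_k^2$. Then $\mu=r_i-\xi$ is independent of $\xi$, so $\mu$ leaves variance $\beta_k^2$ on $r_i$. Let $\G$ consist of $\mu$ and all $r_j$ with $0\le j\le k$ and $j\ne i$. Taking partial sums shows that $\G$ is equivalent to $(W_0,\dots,W_k)$, where
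\[
W_j=\begin{cases}\beta_jX+z_j,&j<i-1,\\ \beta_jX+z'-\xi,&j=i-1,\\ \beta_jX+z_j-\xi,&i\le j\le k.\end{cases}
\]
Let $V_i=T_i+\sqrt{s_k}Z_i$. We bound the three terms in
\begin{equation}\label{eq:three}
I(X;Y)\le I(X;\G)+I(X;V_i|\G)+I(X;Y|\G,V_i).
\end{equation}

For the first term, let $\G^\circ=(W_0,\dots,W_{i-2},W_{i-1}-W_k,\dots,W_{k-1}-W_k)$. This list does not involve $\xi$. Given $z_k$, its entries are observations of $X$ in independent noises, and entry $j$ has signal-to-noise ratio at most $2\lambda_j$. Hence $I(X;\G^\circ)\le I(X;\G^\circ|z_k)\le n\log(1+2\sum_{j=0}^{k-1}\lambda_j)$. Also, $I(X;W_k|\G^\circ)\le h(W_k)-h(\xi)\le n\log3$. Thus
\[
\tfrac1nI(X;\G)\le\log\lambda_{k-1}+O(1).
\]

For the second term, note that $(X,\G)$ observes $\xi$ through $z'-\xi$ and $z_j-\xi$, $i\le j\le k$. It therefore leaves a variance $v'$ on $r_i=\mu+\xi$, where
\[
\frac1{v'}=\frac1{\beta_k^2}+\frac1{v_{i-1}-\beta_k^2}+\sum_{j=i}^k\frac1{v_j}\le\frac{k+2}{v_k}\le\frac1{u_k}.
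\]
It follows that
\[
\tfrac1nI(X;V_i|\G)\le\tfrac1n\left(h(V_i|\mu)-h(V_i|X,\G)\right)\le\phi_i(s_k,\beta_k^2)-\phi_i(s_k,u_k).
\]

For the third term, subtract from $Y$ the known signals $V_i$ and $T_j$, $j\le k$, $j\ne i$. What remains is $\sum_{j>k}T_j-\sqrt{s_k}Z_i+n_D$. Its power is at most $\sum_{j>k}\rho_j+s_k+1\le2s_k$ for large $L$. Since $h(Y|X,\G,V_i)\ge h(n_D)$,
\[
\tfrac1nI(X;Y|\G,V_i)\le\log\lambda_m-\log\lambda_k+\log2L .
\]

Substitute the three bounds and (\ref{eq:good}) into (\ref{eq:three}). The lemma follows because $\log\lambda_{k-1}+\log L=o(\log\lambda_k)$. \done

\subsubsection{The induction}
Define
\[
E_k=\Phi_k(s_k,\bS_k)-\bar\phi_k(s_k,u_k).
\]
Clearly $E_1=0$. We prove in three steps that
\begin{equation}\label{eq:ind}
E_k\ge E_{k-1}+\log(k-1)-o(1),\qquad 2\le k\le m .
\end{equation}
Fix $k$ and write $u=u_{k-1}$. By Lemma \ref{lem:cov}, there is a $\G$ that leaves $\bS_k^-$ on $(r_1,\dots,r_k)$. Since $\bS_k^-\succeq u{\bf I}$, it has a refinement $\G'$ that leaves $u{\bf I}$. The observations $r_1,\dots,r_k$ are conditionally independent given $\G'$.

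\emph{Step 1: Adding relay $k$.} Let $V_i=T_i+\sqrt{s_{k-1}}Z_i$ and $V=V_1+\dots+V_{k-1}$. Since $s_{k-1}=L\rho_k$,
\[
h(V+V_k|\G)\ge h(V|\G,V_k)\ge h(V|\G)-I(T_k;V_k|\G)\ge h(V|\G)-n\log(1+1/L).
\]
The added noise has variance $ks_{k-1}$ in $V+V_k$ and $(k-1)s_{k-1}$ in $V$, and $\G$ leaves $\bS_{k-1}$ on the first $k-1$ observations. Moreover, (\ref{eq:phi}) gives $\bar\phi_k(s_{k-1},u)\le\bar\phi_{k-1}(s_{k-1},u)+\log(1+1/L)$. Hence
\begin{equation}\label{eq:s1}
\Phi_k(s_{k-1},\bS_k^-)-\bar\phi_k(s_{k-1},u)\ge E_{k-1}-\log\frac k{k-1}-o(1).
\end{equation}

\emph{Step 2: Lowering the noise.} Apply Lemma \ref{lem:sum} to $A_i=T_i$ with $\gamma=1/s$. Since $s_k<s_{k-1}$,
\begin{equation}\label{eq:s2}
\Phi_k(s_k,\bS_k^-)-\bar\phi_k(s_k,u)\ge\Phi_k(s_{k-1},\bS_k^-)-\bar\phi_k(s_{k-1},u).
\end{equation}

\emph{Step 3: Revealing the sum.} Now let $V_i=T_i+\sqrt{s_k}Z_i$ and $V=V_1+\dots+V_k$. Apply Lemma \ref{lem:sum} to $A_i=r_i$, with $(\G,V)$ and $(\G',V_1,\dots,V_k)$ as the two kinds of side information. This is allowed because the pairs $(r_i,V_i)$ are conditionally independent given $\G'$.

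Put $v(\gamma)=u/(1+\gamma u)$ and $B=\sqrt{\gamma/k}\sum_{i=1}^kr_i+Z$. Since $\bS_k^-{\bf 1}=u{\bf 1}$, the pair $(\G,B)$ leaves the covariance $\bS(\gamma)=\bS_k^--(u-v(\gamma)){\bf 11}^T/k$. We have $nF(\gamma)=h(B|\G)-h(Z)-I(B;V|\G)$, and a similar identity holds for each $r_i$. These give
\begin{align}
F(\gamma)&=\log(1+\gamma u)-\Phi_k(s_k,\bS_k^-)+\Phi_k(s_k,\bS(\gamma)),\\
\bar F(\gamma)&=\log(1+\gamma u)-\bar\phi_k(s_k,u)+\bar\phi_k(s_k,v(\gamma)).\label{eq:Fbar}
\end{align}
Define $0<\gamma_0<\gamma_3$ by $v(\gamma_0)=\beta_k^2$ and $v(\gamma_3)=u_k$. Then $\bS(\gamma_3)=\bS_k$, so
\begin{equation}\label{eq:s3}
E_k-\left[\Phi_k(s_k,\bS_k^-)-\bar\phi_k(s_k,u)\right]=F(\gamma_3)-\bar F(\gamma_3).
\end{equation}
It remains to choose $\gamma_1$ and $\gamma_2$ in (\ref{eq:gain}).

Let $\ell=\log(1+\gamma_0u)=\log(u/\beta_k^2)=(1-o(1))L^{m+2}$ and $J=\lceil\ell/\log k\rceil$. By (\ref{eq:phi}) and (\ref{eq:Fbar}), $\bar F(\gamma_0)\ge\ell-\log(1+\lambda_m)=(1-o(1))\ell$. Also $\gamma_0k^{-J}\le1/u$, so $\bar F(\gamma_0k^{-J})\le\log2$. Therefore
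\[
\sum_{j=0}^{J-1}\Delta(\gamma_0k^{-j})\ge(1-o(1))\ell,
\]
and some $\gamma_1\le\gamma_0$ has $\Delta(\gamma_1)\ge\log k-o(1)$.

Next, $\beta_k^2/u_k=4N^2\lambda_k$. By (\ref{eq:Fbar}) and Lemma \ref{lem:window},
\[
\bar F(\gamma_3)-\bar F(\gamma_0)\le\log(4N^2\lambda_k)-(1-o(1))\log\lambda_k=o(\log\lambda_k).
\]
Since $\gamma_3/\gamma_0\ge\beta_k^2/u_k\ge\lambda_k$, the left side is at least the sum of $\Delta(\gamma_0k^j)$ over $1\le j\le\lfloor\log\lambda_k/\log k\rfloor$. Hence some $\gamma_2\in[\gamma_0,\gamma_3]$ has $\Delta(\gamma_2)=o(1)$.

By (\ref{eq:gain}), the right side of (\ref{eq:s3}) is at least $\log k-o(1)$. Combining this with (\ref{eq:s1}) and (\ref{eq:s2}) proves (\ref{eq:ind}).

\subsubsection{The rate bound}
Summing (\ref{eq:ind}) gives $\Phi_m(s_m,\bS_m)\ge E_m\ge\log(m-1)!-o(1)$. We have $Y=T_0+S_m+n_D$, where $T_0$ is a function of $r_0$. Thus
\[
I(X;Y)\le h(Y)-h(Y|X,r_0)\le n\log\Big(1+\sum_{i=0}^m\rho_i\Big)-I(S_m;S_m+n_D|X,r_0).
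\]
The logarithm equals $\log\lambda_m+o(1)$. The last mutual information is at least $n\Phi_m(s_m,\bS_m)$, by Lemma \ref{lem:cov} and because $ms_m\ge1$. This proves (\ref{eq:goal}). \done

\subsection{Proof of Theorem \ref{thm:linear}}
Time sharing achieves the right side of (\ref{eq:lin}). This concave envelope is finite, because $R_{\rm AF}(p,p_R)\le p_R\|{\bf g}\|^2$. At $(P,P_R)$ it therefore equals the infimum of the affine majorants of $R_{\rm AF}$. The slopes of such a majorant are nonnegative, and we may increase them slightly. So fix $\lambda,\mu>0$ and $\nu$ with
\begin{equation}\label{eq:maj}
R_{\rm AF}(p,p_R)\le\nu+\lambda p+\mu p_R\qquad\text{for all }p,p_R\ge0 .
\end{equation}
It suffices to show that every linear code satisfies
\begin{equation}\label{eq:lingoal}
I(X;Y)\le n\nu+\lambda\E\|X\|^2+\mu\mathcal{E},\qquad\text{where }\mathcal{E}=\sum_i\E\|t_i\|^2 .
\end{equation}
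We combine the weighted mean square error form of mutual information \cite{wmmse} with duality for the assignment problem.

\emph{The scalar problem.} Let $x\sim\CN(0,1)$ and ${\bf r}={\bf f}\sqrt p\,x+{\bf n_R}$. For $\theta\ge0$, define
\[
M(\theta,p)=\min_{\bf d}\left\{\E|x-\theta({\bf d\odot g})^T{\bf r}|^2+\mu\E\|{\bf d\odot r}\|^2\right\}>0 .
\]
Let ${\bf d}$ attain the minimum and put $b=M(\theta,p)^{-1/2}$. The AF gains $b{\bf d}$ use the power $p_R=b^2\E\|{\bf d\odot r}\|^2$, and their output $y$ satisfies $\E|bx-\theta y|^2=1+\theta^2-\mu p_R$. Hence
\[
R_{\rm AF}(p,p_R)\ge\log\frac{b^2}{1+\theta^2-\mu p_R}\ge-\log M(\theta,p)-\theta^2+\mu p_R .
\]
With (\ref{eq:maj}), this gives
\begin{equation}\label{eq:scalar}
-\log M(\theta,p)-\theta^2\le\nu+\lambda p .
\end{equation}

\emph{The block problem.} Replacing $X$ by a circular Gaussian vector with the same $\E[XX^\dagger]$ preserves the powers and does not decrease $I(X;Y)$. Since the noises are white in time, we may multiply all ${\bf D}_i$ by a common unitary matrix on either side. Using the right factor, we may assume that $X$ has entries $\sqrt{p_l}\,x_l$, where $X_0=(x_1,\dots,x_n)\sim\CN({\bf 0},{\bf I}_n)$.

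Let ${\bf W}Y=\E[X_0|Y]$, with error covariance ${\bf E}$, so that $I(X;Y)=-\log\det{\bf E}$. Take a singular value decomposition ${\bf E}^{-1/2}{\bf W}={\bf V}_1{\bf \Theta}{\bf V}_2^\dagger$ with ${\bf \Theta}={\rm diag}(\theta_j)$. Absorb ${\bf V}_2^\dagger$ into the ${\bf D}_i$ as the left factor, and put ${\bf B}={\bf V}_1^\dagger{\bf E}^{-1/2}$. Then
\[
I(X;Y)=\log|\det{\bf B}|^2,\qquad \E\|{\bf B}X_0-{\bf \Theta}Y\|^2=n .
\]
Let ${\bf d}_{jl}\in\mathbb{C}^N$ collect the $(j,l)$ entries of ${\bf D}_1,\dots,{\bf D}_N$, and let ${\bf r}(l)$ be the relay observations at time $l$. Different times are independent, so
\begin{align}
n+\mu\mathcal{E}&=\sum_j\theta_j^2+\sum_{j,l}\left(\E|B_{jl}x_l-\theta_j({\bf d}_{jl}\odot{\bf g})^T{\bf r}(l)|^2+\mu\E\|{\bf d}_{jl}\odot{\bf r}(l)\|^2\right)\nonumber\\
&\ge\sum_j\theta_j^2+\sum_{j,l}M(\theta_j,p_l)|B_{jl}|^2 .\label{eq:expand}
\end{align}

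Apply duality for the assignment problem \cite{kuhn} to the costs $\log M(\theta_j,p_l)$. It gives a permutation $\pi$ and positive numbers $\sigma_j,\zeta_l$ with $\sigma_j\zeta_l\le M(\theta_j,p_l)$, and with equality when $l=\pi(j)$. Let $\tilde B_{jl}=\sqrt{\sigma_j\zeta_l}\,B_{jl}$. Applying $\log t\le t-1$ to the squared singular values gives $\log|\det\tilde{\bf B}|^2\le\sum_{j,l}|\tilde B_{jl}|^2-n$. With (\ref{eq:expand}), we obtain
\[
\log|\det{\bf B}|^2\le\mu\mathcal{E}-\sum_j\left(\theta_j^2+\log M(\theta_j,p_{\pi(j)})\right).
\]
Now (\ref{eq:scalar}) gives (\ref{eq:lingoal}). \done

\begin{thebibliography}{99}
\bibitem{schein} B. Schein, \emph{Distributed Coordination in Network Information Theory}, Ph.D. thesis, MIT, 2001.
\bibitem{adt} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, 2011.
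\bibitem{nnc} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{courtade} T. A. Courtade and A. \"Ozg\"ur, ``Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cut-set bound plausible?'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{wu} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{chern} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{sengupta} A. Sengupta, I.-H. Wang, and C. Fragouli, ``Optimizing quantize-map-and-forward relaying for Gaussian diamond networks,'' in \emph{Proc. IEEE ITW}, 2012.
\bibitem{niesen} U. Niesen and S. N. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' arXiv:1008.3813.
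\bibitem{gj} K. S. Gomadam and S. A. Jafar, ``The effect of noise correlation in AF relay networks,'' arXiv:0707.1064; \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 2, pp. 731--745, 2009.
\bibitem{liu} B. Liu, Y. Yang, and N. Cai, ``Optimal amplify-and-forward schemes for relay channels with correlated relay noise,'' arXiv:1301.5695.
\bibitem{zhou1} L. Zhou and W. Yu, ``Capacity of the Gaussian relay channel with correlated noises to within a constant gap,'' arXiv:1110.4999.
\bibitem{zhou2} L. Zhou and W. Yu, ``On noisy network coding for a Gaussian relay chain network with correlated noises,'' arXiv:1110.5000.
\bibitem{sps} A. Sanderovich, M. Peleg, and S. Shamai, ``Scaling laws and techniques in decentralized processing of interfered Gaussian channels,'' arXiv:0801.4129.
\bibitem{gdy} Y. Guo, S. C. Draper, and W. Yu, ``Modulo quantization coding for primitive relay and diamond channels with correlated noises,'' arXiv:2606.22313.
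\bibitem{km} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, 1979.
\bibitem{kp} D. Krithivasan and S. S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' arXiv:0707.3461.
\bibitem{kz} Y. Kochman and R. Zamir, ``Joint Wyner--Ziv/dirty-paper coding by modulo-lattice modulation,'' \emph{IEEE Trans. Inf. Theory}, 2009.
\bibitem{sv} R. Soundararajan and S. Vishwanath, ``Communicating the difference of correlated Gaussian sources over a MAC,'' arXiv:0812.1091.
\bibitem{wang} I.-H. Wang, ``Distributed interference cancellation in multiple access channels,'' arXiv:1011.3588.
\bibitem{tang} X. Tang and Y. Hua, ``Optimal design of non-regenerative MIMO wireless relays,'' \emph{IEEE Trans. Wireless Commun.}, 2007.
\bibitem{dong} M. Dong, M. Hajiaghayi, and B. Liang, ``Optimal fixed gain linear processing for amplify-and-forward multichannel relaying,'' \emph{IEEE Trans. Signal Process.}, 2012. See also arXiv:1003.4302.
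\bibitem{zf} R. Zamir and M. Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{gsv} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, 2005.
\bibitem{vg} S. Verd\'u and D. Guo, ``A simple proof of the entropy-power inequality,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{hochman} M. Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, 2014.
\bibitem{wmmse} S. S. Christensen, R. Agarwal, E. de Carvalho, and J. M. Cioffi, ``Weighted sum-rate maximization using weighted MMSE for MIMO-BC beamforming design,'' \emph{IEEE Trans. Wireless Commun.}, 2008.
\bibitem{kuhn} H. W. Kuhn, ``The Hungarian method for the assignment problem,'' \emph{Naval Res. Logist. Quart.}, 1955.
\end{thebibliography}
\end{document}
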